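\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[left=2.5cm, right=2.5cm, bottom=3cm]{geometry}

\newcommand{\de}{\mathrel{\mathop:}=}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\dif}[1]{\,\mathrm{d}#1}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sdeg}{\mathrm{d}_{\mathcal{L}}}
\newcommand{\sq}{\mathrm{q}_{\mathcal{L}}}
\newcommand{\CR}{\mathcal{C}_{\mathcal{L}}^{R}(\varepsilon)}
\newcommand{\CE}{\mathcal{C}_{\mathcal{L}}^{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of conditional bounds in the Selberg class]{A short proof of the conditional bounds for $\log|\cL(s)|$ in the Selberg class}
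\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Generalized Riemann Hypothesis, Paloj\"{a}rvi and Simoni\v{c} bounded $\log|\cL(s)|$ from above and from below, uniformly for $1/2<\sigma<1$ and for $\cL$ in the Selberg class. We give a short proof of their theorem which uses neither extremal functions nor the Guinand--Weil formula. Both bounds come from one elementary identity, evaluated at two points. The Riemann Hypothesis for $\zeta(s)$, which they also assume, is not needed.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

\subsection{The Selberg class}
Write $s=\sigma+\ie t$. A Dirichlet series $\cL(s)=\sum_{n\geq1}a(n)n^{-s}$ belongs to Selberg's class $\cS$, see~\cite{Sel92}, if it has the following four properties.
\begin{enumerate}[(i)]
\item \emph{Ramanujan hypothesis}. For each $\varepsilon>0$ there is $\CR>0$ with $|a(n)|\leq\CR n^{\varepsilon}$.
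\item \emph{Analytic continuation}. For some integer $m_{\cL}\geq0$, which we take minimal, $(s-1)^{m_{\cL}}\cL(s)$ is entire and of finite order.
\item \emph{Functional equation}. For suitable $Q>0$, $\lambda_j>0$, $\Re\{\mu_j\}\geq0$ and $|\omega|=1$,
\[
\mathfrak{L}(s)\de\cL(s)Q^{s}\prod_{j=1}^{f}\Gamma(\lambda_js+\mu_j)=\omega\overline{\mathfrak{L}(1-\bar{s})}.
\]
\item \emph{Euler product}. For large $\sigma$ one has $\log\cL(s)=\sum_{n\geq2}b(n)n^{-s}$, where $b(n)$ is supported on prime powers and $|b(n)|\leq\CE n^{\theta}$ for some $\CE>0$ and $\theta\in[0,1/2)$.
\end{enumerate}
Thus $b(p)=a(p)$ for primes $p$, and the Dirichlet coefficients of $-\cL'/\cL$ are $\Lambda_{\cL}(n)\de b(n)\log n$. The degree of $\cL$ is $\sdeg\de2\sum_j\lambda_j$ and its conductor is $\sq\de(2\pi)^{\sdeg}Q^2\prod_j\lambda_j^{2\lambda_j}$. We leave aside the trivial case $\cL\equiv1$. The Generalized Riemann Hypothesis (GRH) for $\cL$ says that $\cL(s)\neq0$ for $\sigma>1/2$.

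\subsection{On the known proofs of conditional bounds}
Littlewood~\cite{Lit24} deduced from the Riemann Hypothesis (RH) that $\log|\zeta(1/2+\ie t)|\leq(C+o(1))\log t/\log\log t$ for some $C$. Chandee and Soundararajan~\cite{CS11} obtained $C=\frac12\log2$, and Carneiro and Chandee~\cite{CC11} found the corresponding upper and lower bounds to the right of the critical line. Chirre~\cite{Chi19} treated a class of entire $L$-functions, and Bui and Florea~\cite{BF24} refined the lower bound for $\sigma$ close to $1/2$. Paloj\"{a}rvi and Simoni\v{c}~\cite[Theorem~1]{PS24} proved such bounds for all of $\cS$, with absolute implied constants. Their theorem is the subject of this paper.

The proof in~\cite{PS24} follows the scheme of~\cite{CS11,CC11}. One writes $\log|\cL(s)|$ as a sum over zeros, replaces the summand with an extremal bandlimited minorant or majorant from~\cite{CLV13}, and applies the Guinand--Weil formula. The extremal functions are interpolation series, and in~\cite{PS24} the uniform estimates for them and for the resulting integral against $\Gamma'/\Gamma$ are long and partly computer-assisted.

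The shortest earlier route that we know of is due to Carneiro and Milinovich~\cite{CM24}, who consider $\zeta(s)$ on the critical line. They bound $\Re\{\zeta'/\zeta\}$ first and then integrate horizontally, and we adopt this plan. Their bound for $\Re\{\zeta'/\zeta\}$ rests on the extremal functions for the Poisson kernel~\cite{CCM19}. It requires the Fourier transforms of these functions, bounds for them off the real axis, the Guinand--Weil formula, and the evaluation of its Gamma integral. Chirre and Molero Ravines~\cite{CMR26} have recently used the same tools on the $1$-line.

We need none of these tools, and we shift no contours. The partial fraction expansion of $\cL'/\cL$ gives in a few lines a formula for
\begin{equation}
\label{eq:Z}
Z(y)\de\sum_{\gamma}\frac{2u\cos\left((\gamma-t)\log y\right)}{u^2+(\gamma-t)^2},\qquad u>0,\quad y\geq1,
\end{equation}
where $1/2+\ie\gamma$ runs with multiplicity over the zeros on the critical line. The upper bound is then the inequality $Z(1)+Z(x)\geq0$, and the lower bound is $Z(1)-Z(x)\geq0$. Stirling's formula is applied only at height $t$, so uniformity in $\cL$ takes no extra work.

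The ingredients have a history. The formula for $Z(y)$ is a version of the explicit formula in Montgomery's paper on pair correlation~\cite{Mon73}, which in turn comes from one of Landau. Bounding an oscillating sum over zeros by the real part of the logarithmic derivative, and solving for the latter, is a device of Selberg~\cite{Sel44}, see also~\cite{Sou09}. Closest to our use of it is the work of Lamzouri, Li and Soundararajan~\cite[Section~2]{LLS15}, which contains the case $u=1/2$, $t=0$ for Dirichlet $L$-functions. The formula with $u=1/2$ for $\zeta(s)$ also appears in~\cite{CMR26}. Our observation is that this argument, run for all $u$, loses nothing against the extremal functions and gives the theorem of~\cite{PS24} in full.

Section~\ref{sec:Main} contains the statements. In Section~\ref{sec:Connection} we bound $\log|\cL(s)|$ by a Dirichlet polynomial, which we estimate in Section~\ref{sec:Primes}. The two parts are put together in Section~\ref{sec:Proofs}.

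\subsection{Notation}
All implied constants are absolute. In a formula with $\pm$ and $\mp$, one takes either all upper signs or all lower signs. As in~\cite{PS24}, let $\lambda^{-}$ and $\lambda^{+}$ be the least and the greatest $\lambda_j$, and put
\[
\tau\de\sq\left(\frac{|t|}{2\pi}\right)^{\sdeg},\qquad
a^{+}\de\max_j\frac{\Re\{\mu_j\}}{\lambda_j},\qquad
b^{+}\de\max_j\frac{|\Im\{\mu_j\}|}{\lambda_j}.
\]
We abbreviate
\[
\beta\de\sigma-\frac12,\qquad \delta\de1-\sigma+\varepsilon,\qquad D\de\sdeg(1+a^{+}+b^{+})+f.
\]
With $\Theta\de1/2+\max\{\theta,\varepsilon\}-\sigma$, the error terms in Theorem~\ref{thm:Main} are built from
\begin{gather*}
A_2(c,\varepsilon,\theta,\sigma,x)\de c\left(1+|\Theta|x^{\Theta}\log x\right)\min\left\{\Theta^{-2},\log^2x\right\},\\
G\de\frac{\sdeg(1+a^{+}+b^{+})\max\{1,\lambda^{+}\}}{\min\{1,(\lambda^{-})^4\}}\sqrt{\frac{\log\log\tau}{|t|}}\log\left(1+\sqrt{|t|\log\log\tau}\right),\\
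A_4^{*}\de\left|\log\left|\cL\left(\tfrac52+\ie t\right)\right|\right|+\frac{m_{\cL}\log\tau\log\log\tau}{|t|}+G,\qquad
A_5^{*}\de A_4^{*}+\left(\frac{m_{\cL}\log\tau}{t^2}+G\right)\frac{\log(2/\beta)}{(\log\log\tau)^2}.
\end{gather*}
The function $A_2$ is that of~\cite{PS24}. The quantities $A_4$ and $A_5$ of that paper are $A_4^{*}$ and $A_5^{*}$, each with two more non-negative terms added.

\section{The main results}
\label{sec:Main}

\subsection{Estimates for the whole class}
Our standing conditions are
\begin{equation}
\label{eq:cond}
\tau\geq e^{e},\qquad |t|\geq\max\left\{4(1+a^{+}+b^{+}),\,\log\log\tau\right\}.
\end{equation}

\begin{theorem}
\label{thm:Main}
Suppose that $\cL\in\cS$ satisfies GRH and that~\eqref{eq:cond} holds. Let $1/2<\sigma<1$ and $0<\varepsilon<1/2$. Then
\begin{multline*}
\log|\cL(\sigma+\ie t)|\leq\frac{\log\tau}{2\log\log\tau}\log\left(1+(\log\tau)^{1-2\sigma}\right)
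+\frac{\CR(2\sigma-1)}{(\sigma+\varepsilon)\delta}\cdot\frac{(\log\tau)^{2\delta}}{2\log\log\tau}\\
+\CR\log(2\log\log\tau)+O\left(\frac{\CR(\log\tau)^{2\delta}}{\delta^2(\log\log\tau)^2}+A_2+A_4^{*}\right)
\end{multline*}
and
\begin{multline*}
\log|\cL(\sigma+\ie t)|\geq\frac{\log\tau}{2\log\log\tau}\log\left(1-(\log\tau)^{1-2\sigma}\right)
-\frac{\CR(2\sigma-1)}{(\sigma+\varepsilon)\delta}\cdot\frac{(\log\tau)^{2\delta}}{2\log\log\tau}\\
-\CR\log(2\log\log\tau)-O\left(\left(1+\log\frac{1}{1-(\log\tau)^{1-2\sigma}}\right)\left(\frac{\CR(\log\tau)^{2\delta}}{\delta^2(\log\log\tau)^2}+A_2\right)+A_5^{*}\right),
\end{multline*}
where $\delta=1-\sigma+\varepsilon$ and $A_2=A_2\left(\CR+\CE,\varepsilon,\theta,\sigma,\log^2\tau\right)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:Main} contains~\cite[Theorem~1]{PS24}. The conditions on $\tau$ and $t$ imposed there imply~\eqref{eq:cond}, the second and third terms there carry an extra factor $1+\varepsilon$, and $A_4\geq A_4^{*}$, $A_5\geq A_5^{*}$. In addition, RH for $\zeta(s)$ is assumed there.
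\end{remark}

We shall prove a version in which the length $x$ of the sum over primes is free. For $x\geq e$ put
\begin{gather*}
K_{+}\de1,\qquad K_{-}\de1+\log\frac{1}{1-x^{-\beta}},\\
M\de\frac{x^{\delta}}{\delta^2\log^2x},\qquad
B\de\int_1^x y^{\theta-\sigma-1/2}\dif{y},\qquad
E\de\frac{m_{\cL}\sqrt{x}}{t^2\log^2x}+\frac{D}{|t|\log x}.
\end{gather*}
Note that $M\geq e^2/4>1$ and $B\gg1$.

\begin{theorem}
\label{thm:General}
Suppose that $\cL\in\cS$ satisfies GRH. Let $1/2<\sigma<1$, $0\leq\varepsilon<1/2$, $x\geq e$, $\tau\geq1$ and $|t|\geq4(1+a^{+}+b^{+})$. Let $c_1,c_2\geq0$ be such that
\begin{equation}
\label{eq:hyp}
\sum_{p\leq y}\frac{|a(p)|\log p}{p^{\varepsilon}}\leq c_1y+\frac{c_2y}{\log y}\qquad\text{for }2\leq y\leq x.
\end{equation}
Then
\begin{multline*}
\pm\log|\cL(\sigma+\ie t)|\leq\pm\frac{\log\tau}{\log x}\log\left(1\pm x^{-\beta}\right)+\frac{c_1(2\sigma-1)}{(\sigma+\varepsilon)\delta}\cdot\frac{x^{\delta}}{\log x}+c_1\log\log x\\
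\pm\log\left|\cL\left(\tfrac52+\ie t\right)\right|+O\Bigl(K_{\pm}\left(c_1M+c_2(1+\delta M)+\CE B+E\right)\Bigr).
\end{multline*}
\end{theorem}

The other asymptotic results of~\cite{PS24} for the Selberg class are also special cases of Theorem~\ref{thm:General}. The first of them is~\cite[Corollary~2.5]{PS24}.

\begin{corollary}
\label{cor:Line}
For $\cL$, $t$ and $\varepsilon$ as in Theorem~\ref{thm:Main},
\[
\left|\cL\left(\tfrac12+\ie t\right)\right|\leq\exp\left(\frac{(1+2\varepsilon)\log2}{2}\cdot\frac{\log\tau}{\log\log\tau}+O\left(\frac{\CR\log\tau}{(\log\log\tau)^2}+A_2+A_4^{*}\right)\right),
\]
where $A_2=A_2\left(\CR+\CE,\varepsilon,\theta,1/2,(\log\tau)^{2/(1+2\varepsilon)}\right)$.
\end{corollary}

\subsection{Estimates under further assumptions on the coefficients}
Let $\cL$, $\sigma$ and $t$ be as in Theorem~\ref{thm:Main}, and let $x=\log^2\tau$.

\begin{corollary}
\label{cor:Conj}
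Let $k\in\{1,2\}$. Suppose that
\[
\sum_{p\leq y}|a(p)|^{k}\leq P_1(y)\frac{y}{\log y}+P_2\frac{y}{\log^2y}\qquad\text{for }y\geq2,
\]
where $P_1$ is positive and non-decreasing, and $P_2\geq0$. Put $m_1=P_1(x)$ and $m_3=P_2/\log x$ if $k=1$, and put $m_1=\sqrt{P_1(x)}$ and $m_3=\sqrt{(P_1(x)+P_2)/\log x}$ if $k=2$. Then the bounds of Theorem~\ref{thm:Main} hold with $\varepsilon=0$, with $m_1$ in place of $\CR$, and with
\[
A_2\left(\CE,0,\theta,\sigma,x\right)+m_3\left(\log x+\frac{x^{1-\sigma}}{(1-\sigma)\log x}\right)
\]
in place of $A_2$.
\end{corollary}

\begin{corollary}
\label{cor:Poly}
Suppose that $\cL(s)=\prod_p\prod_{j=1}^{m}\left(1-\alpha_j(p)p^{-s}\right)^{-1}$. Then the bounds of Theorem~\ref{thm:Main} hold with $\varepsilon=0$, with $m$ in place of $\CR$, and without $A_2$.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:Conj} contains~\cite[Theorem~2]{PS24}. Corollary~\ref{cor:Poly} gives part~(b) of~\cite[Theorem~3]{PS24} because $\log(1+v)\leq v$. It gives part~(a) because in that range $2\sigma-1\ll1/\log\log\tau$, and hence $K_{-}\ll-\log(1-x^{-\beta})$. We do not consider the numerically explicit supplements~\cite[Theorems~4 and~5]{PS24} or their corollaries.
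\end{remark}

\section{Connection between $\log|\cL(\sigma+\ie t)|$ and a Dirichlet polynomial}
\label{sec:Connection}

In this section we assume GRH for $\cL$, and that $|t|\geq4(1+a^{+}+b^{+})$ and $x\geq e$. Put
\[
s_0\de\frac12+\ie t,\qquad H(w)\de\frac{\cL'}{\cL}(s_0+w),\qquad
S(u,y)\de\sum_{n\leq y}\frac{\Lambda_{\cL}(n)}{n^{s_0}}\left(\left(\frac{y}{n}\right)^{u}-\left(\frac{n}{y}\right)^{u}\right).
\]
Let $z$ run over the poles of $H$, and let $\nu(z)$ be the residue at $z$. By GRH and the functional equation, $\mathfrak{L}$ has no zeros off the critical line. So the points $z$ are of three kinds:
\begin{enumerate}[(a)]
\item the points $\ie(\gamma-t)$, from the zeros on the critical line;
\item the point $1/2-\ie t$ if $m_{\cL}>0$, with $\nu(z)=-m_{\cL}$;
\item points from the trivial zeros. Counted with multiplicity, they form a subfamily of $-s_0-(k+\mu_j)/\lambda_j$, where $1\leq j\leq f$ and $k=0,1,2,\ldots$.
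\end{enumerate}
In cases (b) and (c) we have $|\Im\{z\}|\geq|t|-b^{+}\geq\frac34|t|\geq3$. In particular, $H$ is regular at all real $w\neq0$.

The entire function in axiom~(ii) has order one, a standard consequence of the functional equation (see, e.g.,~\cite[Lemma~4.2]{CKS23}). By Hadamard's factorization theorem, $\sum_z|\nu(z)|(1+|z|)^{-2}<\infty$ and
\begin{equation}
\label{eq:Hadamard}
\frac{H(v)-H(w)}{w-v}=\sum_z\frac{\nu(z)}{(v-z)(w-z)}
\end{equation}
for any two distinct points $v$ and $w$ at which $H$ is regular.

\begin{lemma}
\label{lem:Identity}
For $0<u\leq2$ and $y\geq1$ we have
\begin{equation}
\label{eq:Identity}
y^{u}H(u)-y^{-u}H(-u)+S(u,y)=\sum_z\nu(z)\frac{2uy^{z}}{u^2-z^2}.
\end{equation}
\end{lemma}

\begin{proof}
Multiply each side by $y^{-w-1}$, where $\Re\{w\}>2$, and integrate over $y\geq1$. All sums and integrals converge absolutely. The transform of $S(u,y)$ is $-H(w)\left(\frac{1}{w-u}-\frac{1}{w+u}\right)$. By~\eqref{eq:Hadamard}, the transform of the left-hand side is therefore
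\[
\frac{H(u)-H(w)}{w-u}-\frac{H(-u)-H(w)}{w+u}=\sum_z\frac{\nu(z)}{w-z}\left(\frac{1}{u-z}+\frac{1}{u+z}\right),
\]
and this is the transform of the right-hand side. Both sides of~\eqref{eq:Identity} are continuous in $y$, so they agree by the uniqueness theorem for Mellin transforms.
\end{proof}

The next lemma is the main step. Write $\Delta_{\pm}(u)\de x^{u}+x^{-u}\pm2=x^{u}\left(1\pm x^{-u}\right)^2$.

\begin{lemma}
\label{lem:LogDer}
Let $0<u\leq2$ and $R\de m_{\cL}\sqrt{x}/t^2+D/|t|$. Then
\begin{equation}
\label{eq:LogDer}
\mp\Re\{H(u)\}\leq\frac{\log\tau+O(D/|t|)}{x^{u}\pm1}+\frac{\pm\Re\{S(u,x)\}+O(uR)}{\Delta_{\pm}(u)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\leq y\leq x$. In cases (b) and (c) we have $|z|\geq3$, and so $|u^2-z^2|\geq\frac59|z|^2$. These points contribute to the right-hand side of~\eqref{eq:Identity}
\[
\ll\frac{um_{\cL}\sqrt{x}}{t^2}+\sum_{j=1}^{f}\sum_{k=0}^{\infty}\frac{u}{t^2+(k/\lambda_j)^2}
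\ll\frac{um_{\cL}\sqrt{x}}{t^2}+u\sum_{j=1}^{f}\left(\frac{1}{t^2}+\frac{\lambda_j}{|t|}\right)\ll uR.
\]
Put $h\de-\Re\{H(u)\}$ and $\ell\de-\Re\{H(u)+H(-u)\}$. With $Z(y)$ as in~\eqref{eq:Z}, the real part of~\eqref{eq:Identity} reads
\[
Z(y)=y^{-u}\ell-\left(y^{u}+y^{-u}\right)h+\Re\{S(u,y)\}+O(uR).
\]
Since $|Z(x)|\leq Z(1)$ and $S(u,1)=0$, we get
\[
0\leq Z(1)\pm Z(x)=\left(1\pm x^{-u}\right)\ell\mp\Delta_{\pm}(u)h\pm\Re\{S(u,x)\}+O(uR).
\]
Division by $\Delta_{\pm}(u)$ gives~\eqref{eq:LogDer}, provided that $\ell=\log\tau+O(D/|t|)$.

To see this, note that $|\mathfrak{L}(s_0+u)|=|\mathfrak{L}(s_0-u)|$ by the functional equation. Logarithmic differentiation in $u$ gives
\[
\ell=2\log Q+\sum_{j=1}^{f}\sum_{v\in\{u,-u\}}\lambda_j\Re\left\{\frac{\Gamma'}{\Gamma}\left(\lambda_j(s_0+v)+\mu_j\right)\right\}.
\]
Each argument of $\Gamma'/\Gamma$ has the form $\xi=\ie\lambda_jt(1+\eta)$ with $|\eta|\leq(5/2+a^{+}+b^{+})/|t|\leq5/8$, so that $|\arg\xi|\leq3\pi/4$. In this sector $(\Gamma'/\Gamma)(\xi)=\log\xi+O(1/|\xi|)$. This is Stirling's formula~\cite[Theorem~C.1]{MV07} for $|\xi|\geq1$, and for $|\xi|<1$ both functions are $O(1/|\xi|)$. Hence
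\[
\ell=2\log Q+\sum_{j=1}^{f}2\lambda_j\left(\log(\lambda_j|t|)+O\left(\frac{1+a^{+}+b^{+}}{|t|}+\frac{1}{\lambda_j|t|}\right)\right)=\log\tau+O\left(\frac{D}{|t|}\right).\qedhere
\]
\end{proof}

Integration of~\eqref{eq:LogDer} leads to the weights
\[
W_{\pm}(y)\de\int_{\beta}^{2}\frac{(x/y)^{u}-(y/x)^{u}}{\Delta_{\pm}(u)}\dif{u}
=\int_{\beta}^{2}\frac{y^{-u}-(y/x^2)^{u}}{\left(1\pm x^{-u}\right)^2}\dif{u}.
\]
They are smooth, non-negative and decreasing on $[2,x]$.

\begin{proposition}
\label{prop:Poly}
For $1/2<\sigma<1$ and $\tau\geq1$ we have
\[
\pm\log\left|\frac{\cL(\sigma+\ie t)}{\cL(5/2+\ie t)}\right|\leq\pm\frac{\log\tau}{\log x}\log\left(1\pm x^{-\beta}\right)
\pm\Re\Biggl\{\sum_{n\leq x}\frac{\Lambda_{\cL}(n)}{n^{s_0}}W_{\pm}(n)\Biggr\}+O\left(K_{\pm}E\right).
\]
\end{proposition}

\begin{proof}
The left-hand side equals $\mp\int_{\beta}^{2}\Re\{H(u)\}\dif{u}$. So it suffices to integrate~\eqref{eq:LogDer} and to use
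\begin{equation}
\label{eq:Integrals}
\int_{\beta}^{\infty}\frac{\dif{u}}{x^{u}\pm1}=\pm\frac{\log\left(1\pm x^{-\beta}\right)}{\log x}\leq\frac{K_{\pm}}{\log x},\qquad
\int_{\beta}^{\infty}\frac{u\dif{u}}{\Delta_{\pm}(u)}\leq\frac{K_{\pm}}{\log^2x}.
\end{equation}
The last inequality follows for the upper sign from $\Delta_{+}(u)\geq x^{u}$. For the lower sign, integration by parts gives
\[
\int_{\beta}^{\infty}\frac{u\dif{u}}{\Delta_{-}(u)}=\frac{1}{\log x}\left(\frac{\beta}{x^{\beta}-1}+\int_{\beta}^{\infty}\frac{\dif{u}}{x^{u}-1}\right),
\]
and $x^{\beta}-1\geq\beta\log x$.
\end{proof}

\section{Sums over prime numbers}
\label{sec:Primes}

In this section we estimate the sum in Proposition~\ref{prop:Poly} by taking absolute values. Nothing here depends on GRH. Let $1/2<\sigma<1$, $0\leq\varepsilon<1/2$ and $x\geq e$. We start with the weights.

\begin{lemma}
\label{lem:Weight}
For $2\leq y\leq x$ we have
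\[
W_{\pm}(y)\leq\frac{y^{-\beta}}{\log y}-\frac{(y/x^2)^{\beta}}{\log x}+5K_{\pm}\frac{y^{-\beta}\log(x/y)}{\log^2x}\leq6K_{\pm}\frac{y^{-\beta}}{\log y}.
\]
\end{lemma}

\begin{proof}
For $u\geq\beta$ we have
\[
\frac{1}{\left(1\pm x^{-u}\right)^{2}}\leq1+\frac{2}{\Delta_{\pm}(u)},\qquad
0\leq y^{-u}-\left(\frac{y}{x^2}\right)^{u}=y^{-u}\left(1-\left(\frac{y}{x}\right)^{2u}\right)\leq2uy^{-\beta}\log\frac{x}{y}.
\]
Extending the integral to infinity and using~\eqref{eq:Integrals}, we obtain
\[
W_{\pm}(y)\leq\frac{y^{-\beta}}{\log y}-\frac{(y/x^2)^{\beta}}{\log(x^2/y)}+4K_{\pm}\frac{y^{-\beta}\log(x/y)}{\log^2x}.
\]
The first inequality follows since $1/\log(x^2/y)\geq1/\log x-\log(x/y)/\log^2x$ and $(y/x^2)^{\beta}\leq y^{-\beta}$. The second is clear.
\end{proof}

\begin{lemma}
\label{lem:Primes}
If~\eqref{eq:hyp} holds, then
\[
\sum_{n\leq x}\frac{|\Lambda_{\cL}(n)|}{\sqrt{n}}W_{\pm}(n)\leq\frac{c_1(2\sigma-1)}{(\sigma+\varepsilon)\delta}\cdot\frac{x^{\delta}}{\log x}+c_1\log\log x
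+O\Bigl(K_{\pm}\left(c_1M+c_2(1+\delta M)+\CE B\right)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $U$ and $\phi$ be smooth on $[2,x]$, with $\phi$ non-negative and decreasing. If $\sum_{2\leq n\leq y}r(n)\leq U(y)$ on this interval, then partial summation gives
\begin{equation}
\label{eq:Partial}
\sum_{2\leq n\leq x}r(n)\phi(n)\leq U(2)\phi(2)+\int_2^xU'(y)\phi(y)\dif{y}.
\end{equation}

There are $O(\sqrt{y})$ prime powers $n=p^k\leq y$ with $k\geq2$. By Lemma~\ref{lem:Weight}, each of them contributes at most $6K_{\pm}\CE n^{\theta-\sigma}$ to our sum. By~\eqref{eq:Partial} their total is $O\left(K_{\pm}\CE B\right)$.

For the primes we take $\phi(y)=y^{\varepsilon-1/2}W_{\pm}(y)$ and $U(y)=c_1y+c_2y/\log y$. Since $U'(y)\leq c_1+c_2/\log y$, they contribute at most
\begin{equation}
\label{eq:PrimePart}
c_1\int_2^x\phi(y)\dif{y}+O\left(K_{\pm}\left(c_1+c_2+c_2\int_2^x\frac{y^{\delta-1}}{\log^2y}\dif{y}\right)\right).
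\end{equation}
By Lemma~\ref{lem:Weight} and $\int_0^xy^{\delta-1}\log(x/y)\dif{y}=x^{\delta}/\delta^2$,
\[
\int_2^x\phi(y)\dif{y}\leq\int_2^x\frac{y^{\delta-1}}{\log y}\dif{y}-\frac{x^{\delta}}{(\sigma+\varepsilon)\log x}+O\left(K_{\pm}M\right).
\]
In the two remaining integrals we substitute $v=\delta\log y$. Put $Y\de\delta\log x$, so that $M=e^{Y}/Y^2$. Because $\frac{1}{k\cdot k!}\leq\frac{1}{(k+1)!}+\frac{3}{(k+2)!}$ for $k\geq1$, we have
\[
\int_2^x\frac{y^{\delta-1}}{\log y}\dif{y}=\int_{\delta\log2}^{Y}\frac{e^{v}}{v}\dif{v}\leq\log\frac{\log x}{\log2}+\sum_{k=1}^{\infty}\frac{Y^k}{k\cdot k!}
\leq\log\log x+\frac{x^{\delta}}{\delta\log x}+4M.
\]
Treating $v\leq1$ and $v>1$ separately, we also have
\[
\int_2^x\frac{y^{\delta-1}}{\log^2y}\dif{y}=\delta\int_{\delta\log2}^{Y}\frac{e^{v}}{v^2}\dif{v}\ll1+\delta M.
\]
We insert these bounds in~\eqref{eq:PrimePart} and note that $\frac{1}{\delta}-\frac{1}{\sigma+\varepsilon}=\frac{2\sigma-1}{(\sigma+\varepsilon)\delta}$.
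\end{proof}

\section{Proofs of the results from Section~\ref{sec:Main}}
\label{sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:General}]
Combine Proposition~\ref{prop:Poly} with Lemma~\ref{lem:Primes}.
\end{proof}

It remains to choose the parameters and to translate the error terms. We use the prime number theorem in the unconditional form
\begin{equation}
\label{eq:PNT}
\sum_{p\leq y}\log p=y+O\left(\frac{y}{\log y}\right)\qquad\text{for }y\geq2,
\end{equation}
see~\cite[Theorem~6.9]{MV07}.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By~\eqref{eq:PNT}, condition~\eqref{eq:hyp} holds with $c_1=\CR$ and $c_2\ll\CR$. Theorem~\ref{thm:General} with $x=\log^2\tau$ then gives the stated main terms, and $c_1M+c_2(1+\delta M)\ll\CR M$ is the first error term.

Next, $B\leq\int_1^xy^{\Theta-1}\dif{y}$ and $|\Theta|<1$. If $|\Theta|\log x\leq1$, then $B\leq e\log x\leq e\log^2x$. Otherwise $B\leq(1+x^{\Theta})/|\Theta|\leq(1+|\Theta|x^{\Theta}\log x)/\Theta^2$. In both cases
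\begin{equation}
\label{eq:B}
\CE B\ll A_2\left(\CE,\varepsilon,\theta,\sigma,x\right).
\end{equation}

Finally, $f\leq\sdeg/(2\lambda^{-})$ and $1\leq\log\log\tau\leq|t|$ imply $D(\log\log\tau)/|t|\ll G$. Therefore
\begin{equation}
\label{eq:E}
E\ll\left(\frac{m_{\cL}\log\tau}{t^2}+G\right)\frac{1}{(\log\log\tau)^2}\leq A_4^{*}.
\end{equation}
From $1-x^{-\beta}\geq1-e^{-\beta}\geq\beta/2$ we get $K_{-}\leq2\log(2/\beta)$, so the first inequality in~\eqref{eq:E} also gives $K_{-}E\ll A_5^{*}$. Both $A_4^{*}$ and $A_5^{*}$ contain the term $\left|\log|\cL(5/2+\ie t)|\right|$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Line}]
Keep $c_1$ and $c_2$ as above, take $x=(\log\tau)^{2/(1+2\varepsilon)}$, and let $\sigma\to1/2$ in the upper bound of Theorem~\ref{thm:General}. The second term tends to zero, while $M$ tends to $\log\tau/(\log\log\tau)^2\gg\log\log x$. The proofs of~\eqref{eq:B} and~\eqref{eq:E} still apply, since $\log\tau\leq x\leq\log^2\tau$.
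\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Conj}]
We claim that~\eqref{eq:hyp} holds with $\varepsilon=0$, $c_1=m_1$ and $c_2\ll m_3\log x$. For $k=1$ this follows from $\log p\leq\log y$. For $k=2$, the Cauchy--Schwarz inequality and~\eqref{eq:PNT} give, for $2\leq y\leq x$,
\[
\sum_{p\leq y}|a(p)|\log p\leq y\left(P_1(x)+O\left(\frac{P_1(x)+P_2}{\log y}\right)\right)^{1/2}\leq m_1y+O\left(m_3y\frac{\log x}{\log y}\right).
\]
Now apply Theorem~\ref{thm:General}, and treat $B$ and $E$ as in the proof of Theorem~\ref{thm:Main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Poly}]
The Ramanujan hypothesis forces $|\alpha_j(p)|\leq1$, see~\cite[Lemma~2.2]{Ste07}, and so $|b(n)|\leq m$. We may thus take $\varepsilon=\theta=0$, $c_1=\CE=m$ and $c_2\ll m$ in Theorem~\ref{thm:General}. If $\sigma\geq3/4$, then $B\leq4\ll M$. If $\sigma<3/4$, then $B\leq\log x\ll x^{1/4}/\log^2x\leq M$. Hence $\CE B\ll mM$, and $E$ is treated as before.
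\end{proof}

\end{document}
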